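\documentclass{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newcommand\Cs{\mathscr{C}}
\newcommand\Ds{\mathscr{D}}
\newcommand\Es{\mathscr{E}}
\newcommand\Rs{\mathscr{R}}
\newcommand\Vs{\mathscr{V}}
\newcommand\Zs{\mathscr{Z}}
\newcommand\nat{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand\half{\tfrac12}
\newcommand\Pol{\mathit{Pol}}
\newcommand\Bool{\mathit{Bool}}
\newcommand\SF{\mathrm{SF}}
\newcommand\ST{\mathrm{ST}}
\newcommand\FO{\mathrm{FO}}
\newcommand\Av{\mathrm{Av}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
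\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\title{A Dichotomy for Concatenation Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Place and Zeitoun proved that a concatenation hierarchy over at least two letters is strict when its basis is finite. We settle the question for all bases. A hierarchy is either strict or stationary from level $\frac12$ on, and a closure property of the basis tells which case occurs. Moreover, every strict hierarchy contains a level-by-level copy of the Straubing-Thérien hierarchy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper determines which \emph{concatenation hierarchies} of regular languages are strict, and where the other ones stop. We begin by recalling the origin of the question and the known answers. We then describe our results.

\medskip\noindent\textbf{Historical background.}
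A concatenation hierarchy starts from a \emph{basis} $\Cs$, which is a Boolean algebra of regular languages closed under quotients. One closes $\Cs$ under union and marked concatenation, then under Boolean operations, and repeats. This produces levels
\[
  \Cs=\Cs[0]\subseteq\Cs[\half]\subseteq\Cs[1]\subseteq\Cs[\tfrac32]\subseteq\cdots
\]
whose union is the \emph{star-free closure} $\SF(\Cs)$. The two oldest examples are the dot-depth hierarchy of Cohen and Brzozowski~\cite{CB} and the Straubing-Thérien hierarchy~\cite{Str81,The81}. Both have a finite basis, and both exhaust the star-free languages, which Schützenberger had characterized in~\cite{Sch}.

The first thing to ask about such a hierarchy is whether it is \emph{strict}, that is, whether all the above inclusions are proper. For the dot-depth, the answer came in 1978.

\begin{theorem}[Brzozowski \& Knast~\cite{BK}]\label{thm:bk}
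  Over two or more letters, the dot-depth hierarchy is strict.
\end{theorem}

Thomas~\cite{Tho} then identified the dot-depth with quantifier alternation in first-order logic, which gave this result a logical meaning. Place and Zeitoun~\cite{PZ} extended the logical correspondence to every basis. They also extended Theorem~\ref{thm:bk}, under a finiteness hypothesis.

\begin{theorem}[Place \& Zeitoun~{\cite[Theorem~5.1]{PZ}}]\label{thm:pz}
  Over two or more letters, every concatenation hierarchy with a finite basis is strict.
\end{theorem}

Later work has concentrated on algorithms: see~\cite{PZgroup} for bases of group languages, \cite{PZ3} for dot-depth three, and the preprint~\cite{All}, which announces decidability for all levels of the dot-depth. Regarding strictness, some hypothesis is needed in Theorem~\ref{thm:pz}, since a basis may already be closed under marked concatenation. For infinite bases, Place and Zeitoun give a sufficient condition, stated as an inseparability property of level $\frac12$~\cite[Section~5]{PZ}. This leaves the following problem, for which we know of no earlier solution.

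\begin{problem}\label{pb:main}
  Which bases yield a strict hierarchy? At which levels can the other hierarchies stop?
\end{problem}

The closest algebraic work concerns varieties, which are also closed under inverse morphisms. Margolis, Sapir and Weil~\cite{MSW} used encodings of free monoids to prove that several varieties closed under concatenation cannot be decomposed into smaller ones. Almeida and Klíma~\cite{AK} studied the action of relatively free profinite semigroups on their minimal ideal, and showed that many such varieties are not the Boolean closure of a proper positive subvariety. This is an obstruction to collapse. Encodings and minimal ideals are central here as well. However, a basis need not be closed under inverse morphisms, and we shall see that this changes the answer.

\medskip\noindent\textbf{Contributions.}
We solve Problem~\ref{pb:main}. A language is \emph{thin} if some word is a factor of none of its members. We call a basis over $A$ \emph{thin-closed} if it contains all languages $A^*zA^*$, and contains $KaL$ whenever $K,L$ are thin languages of the basis and $a$ is a letter. Assume that $|A|\geq2$.
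\begin{enumerate}
\item A hierarchy is strict \emph{if and only if} its basis is not thin-closed. When the basis $\Cs$ is thin-closed, $\Cs[\half]=\SF(\Cs)$. Hence a collapse at any level implies a collapse at level $\frac12$ (Theorem~\ref{thm:main}). The value $\frac12$ is optimal.
\item If a hierarchy is strict and its basis contains $\{\eps\}$, then the Straubing-Thérien hierarchy over any alphabet embeds in it. The embedding preserves and reflects membership and separation at each level (Theorem~\ref{thm:embed}). Without $\{\eps\}$, this holds with levels shifted by one.
\item The dichotomy requires both regularity and closure under quotients. If either is removed from the definition of a basis, hierarchies can stop at arbitrarily high finite levels (Theorem~\ref{thm:sharp}).
\end{enumerate}
We also derive consequences for varieties, for lattices and for first-order logic.

\medskip\noindent\textbf{Organization.}
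Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:collapse} treats thin-closed bases. The dichotomy and the embedding theorem are proved in Section~\ref{sec:strict}, and applied in Section~\ref{sec:appli}. Section~\ref{sec:sharp} contains the two counterexamples.

\section{Preliminary definitions and tools}\label{sec:prelim}

This section collects standard notions and facts. The notation mostly follows~\cite{PZ}.

\medskip\noindent\textbf{Words and classes of languages.}
Alphabets are finite and nonempty. Unless stated otherwise, languages are over an alphabet $A$. The \emph{quotients} of $L\subseteq A^*$ are the languages $u^{-1}Lv^{-1}=\{w\mid uwv\in L\}$, for $u,v\in A^*$. A regular language has finitely many of them. A \emph{lattice} is a class of languages that contains $\emptyset$ and $A^*$ and is closed under union and intersection. It is a \emph{Boolean algebra} if it is closed under complement as well, and it is \emph{quotienting} if it is closed under quotients. A \emph{basis} is a quotienting Boolean algebra of regular languages. We say that $L_1$ is \emph{$\Cs$-separable} from $L_2$ if some $K\in\Cs$ contains $L_1$ and is disjoint from $L_2$.

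\medskip\noindent\textbf{Finite bases.}
Finitely many regular languages generate a finite basis. Given a finite basis $\Ds$, write $u\sim_\Ds v$ if $u$ and $v$ belong to the same languages of $\Ds$. This is a congruence of finite index, and the languages of $\Ds$ are the unions of its classes. We denote by $[u]_\Ds$ the class of $u$, and by $M_\Ds$ the finite monoid of all classes. A \emph{period} of $\Ds$ is an integer $p\geq1$ such that $s^p$ is idempotent for all $s\in M_\Ds$.

We need one consequence of the Rees-Suschkewitsch theorem. A finite monoid $M$ has a least nonempty ideal, its \emph{minimal ideal}, and $sMs$ is a group for every $s$ in this ideal.

\medskip\noindent\textbf{Concatenation hierarchies.}
A \emph{marked concatenation} of $K$ and $L$ is a language $KaL$ with $a\in A$. We write $\Pol(\Cs)$ for the closure of a class $\Cs$ under union and marked concatenation, and $\Bool(\Cs)$ for the Boolean algebra generated by $\Cs$. The hierarchy built on $\Cs$ is given by
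\[
  \Cs[0]=\Cs,\qquad \Cs[n+\half]=\Pol(\Cs[n]),\qquad \Cs[n+1]=\Bool(\Cs[n+\half])\qquad(n\in\nat).
\]
The letter $q$ always denotes an element of $\frac12\nat$. We let $\SF(\Cs)=\bigcup_q\Cs[q]$. The \emph{height} of $\Cs$ is the least $q$ with $\Cs[q]=\SF(\Cs)$, and is infinite if there is no such $q$.

\begin{theorem}[Arfi~\cite{Arfi}, Pin~\cite{Pin}; see {\cite[Section~3]{PZ}}]\label{thm:arfi}
  If $\Cs$ is a quotienting lattice of regular languages, then so is $\Pol(\Cs)$, and $\Pol(\Cs)$ is closed under concatenation.
\end{theorem}

Let $\Cs$ be a basis. We shall use the following observations freely.
\begin{itemize}
\item By Theorem~\ref{thm:arfi}, the integer levels and $\SF(\Cs)$ are bases. The other levels, called \emph{half levels}, are quotienting lattices closed under concatenation.
\item If two consecutive levels are equal, then all later ones are equal to them. Thus, the hierarchy is strict exactly when $\Cs$ has infinite height.
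\item Each language of $\Cs[q]$ belongs to $\Ds[q]$ for some finite basis $\Ds\subseteq\Cs$.
\item If $\{\eps\}\in\Cs$, then $\Pol(\Cs)$ contains all finite languages.
\end{itemize}

The Straubing-Thérien hierarchy over $A$ has basis $\{\emptyset,A^*\}$. We write $\ST_A[q]$ for its levels, whose members are the \emph{star-free} languages. Level $\frac12$ consists of the finite unions of languages $A^*a_1A^*\cdots a_nA^*$. Level~$1$ contains the finite languages, and $B^*$ for every $B\subseteq A$. Of course, $\ST_A[q]\subseteq\Cs[q]$ for every lattice $\Cs$.

\medskip\noindent\textbf{Thin languages.}
For $z\in A^+$, let $\Av(z)=A^*\setminus A^*zA^*$ be the set of words that avoid $z$. This language is star-free. As in the theory of codes~\cite{BPR}, a language is \emph{thin} if it is included in some $\Av(z)$. Thin languages are closed under subsets, finite unions, quotients and marked concatenation. A basis $\Cs$ is \emph{thin-closed} if:
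\begin{itemize}
\item[(T1)] $\Av(z)\in\Cs$ for all $z\in A^+$;
\item[(T2)] $KaL\in\Cs$ for all $a\in A$ and all thin languages $K,L\in\Cs$.
\end{itemize}

\section{Collapse of hierarchies with a thin-closed basis}\label{sec:collapse}

Conditions (T1) and (T2) only mention thin languages. We show that they nevertheless control the entire hierarchy.

\begin{proposition}\label{prop:collapse}
  Let $\Cs$ be a thin-closed basis. Then $\Cs$ contains every thin language of $\SF(\Cs)$, and $\Pol(\Cs)=\SF(\Cs)$.
\end{proposition}

The idea is that a language of $\SF(\Cs)$ sees no more than $\Cs$ does between two occurrences of a well-chosen word. To prove this, we start from the classical aperiodicity property of concatenation~\cite{Sch,Str79}.

\begin{lemma}\label{lem:aper}
  Let $\Ds$ be a finite basis and let $x$ be a word with $x\sim_\Ds x^2$. For each $L\in\SF(\Ds)$, there is $n\geq1$ such that $ux^nv\in L\Leftrightarrow ux^{n+1}v\in L$ for all $u,v\in A^*$.
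\end{lemma}

\begin{proof}
  For $L\in\Ds$, take $n=1$. If $n$ is suitable, so is every larger integer. This handles Boolean operations. Assume that $n_K$ and $n_L$ are suitable for $K$ and $L$, and let $n=n_K+n_L+1$. In a factorization witnessing $ux^nv\in KaL$, either the left part contains $n_K$ of the copies of $x$ or the right part contains $n_L$ of them. One more copy may be inserted in that part. Likewise, if $ux^{n+1}v\in KaL$, then the left part contains $n_K+1$ copies or the right part contains $n_L+1$ copies, and one of them may be deleted.
\end{proof}

\begin{lemma}\label{lem:ideal}
  Let $\Cs$ be a basis and $L\in\SF(\Cs)$. There exist finite bases $\Ds\subseteq\Cs$ and $\Es\subseteq\SF(\Cs)$ and a word $z\in A^+$ such that $L\in\Es$, $z\sim_\Es zz$ and
  \[
    x\sim_\Ds y\quad\Rightarrow\quad zxz\sim_\Es zyz\qquad\text{for all }x,y\in A^*.
  \]
\end{lemma}

\begin{proof}
  Choose a finite basis $\Ds\subseteq\Cs$ with $L\in\SF(\Ds)$, and let $\Es\subseteq\SF(\Ds)$ be the basis generated by $\Ds$ and $L$. Let $z\in A^+$ be such that $e=[z]_\Es$ is an idempotent in the minimal ideal of $M_\Es$. Then $G=eM_\Es e$ is a group with identity $e$.

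  Suppose that $x\sim_\Ds y$. Pick $x'$ such that $[x']_\Es$ is the inverse of $[zxz]_\Es$ in $G$, and let $w=x'zyz$. We have $w\sim_\Ds x'zxz\sim_\Es z$. As $\Ds\subseteq\Es$, this gives $w\sim_\Ds w^2$. By Lemma~\ref{lem:aper}, applied to each language of $\Es$, the element $g=[w]_\Es$ of $G$ satisfies $g^n=g^{n+1}$ for some $n$. Hence $g=e$, which means that $[zyz]_\Es=[zxz]_\Es$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
  Fix $z\in A^+$ and consider the languages $L$ such that $L\cap\Av(z)\in\Cs$. By (T1), they form a Boolean algebra containing $\Cs$. By (T1) and (T2), this class is closed under marked concatenation, because
  \[
    KaL\cap\Av(z)=\big((K\cap\Av(z))\,a\,(L\cap\Av(z))\big)\cap\Av(z).
  \]
  It therefore contains $\SF(\Cs)$. This proves the first assertion. In particular, $\{\eps\}\in\Cs$.

  Now let $L\in\SF(\Cs)$ and take $\Ds$, $\Es$ and $z$ from Lemma~\ref{lem:ideal}. The language $L_0=L\setminus A^*zA^*zA^*$ belongs to $\SF(\Cs)$ and is included in $\Av(zz)$, so $L_0\in\Cs$. In a word $w\in L\setminus L_0$, the first and last occurrences of $z$ are disjoint. Hence $w=uzxzv$ with $u,v\in\Av(z)$. Define
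  \[
    K_w=\big([u]_\Es\cap\Av(z)\big)\;z\;[x]_\Ds\;z\;\big([v]_\Es\cap\Av(z)\big).
  \]
  The two outer factors are thin languages of $\SF(\Cs)$, so they belong to $\Cs$. Thus $K_w\in\Pol(\Cs)$. By Lemma~\ref{lem:ideal}, we have $w\in K_w\subseteq[w]_\Es\subseteq L$. There are finitely many languages $K_w$, and we conclude that $L=L_0\cup\bigcup_wK_w\in\Pol(\Cs)$.
\end{proof}

Level $\frac12$ cannot be replaced by level $0$ in Proposition~\ref{prop:collapse}.

\begin{example}\label{ex:zero}
  Let $|A|\geq2$, and let $\Zs$ consist of the regular languages that are thin or have a thin complement. These are the languages with zero, studied in~\cite{GGP,Sin}. The class $\Zs$ is a thin-closed basis. For $a\in A$, the language $aA^*=\{\eps\}aA^*$ belongs to $\Pol(\Zs)$, while neither it nor its complement is thin. So $\Zs$ has height exactly~$\frac12$.
\end{example}

\section{Strictness of all other hierarchies}\label{sec:strict}

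Throughout this section, $A$ contains two distinct letters. Our main theorem is as follows.

\begin{theorem}\label{thm:main}
  For every basis $\Cs$ over an alphabet with at least two letters, the following are equivalent:
  \begin{enumerate}
  \item The concatenation hierarchy of basis $\Cs$ is not strict.
  \item $\Pol(\Cs)=\SF(\Cs)$.
  \item Every thin language of $\SF(\Cs)$ belongs to $\Cs$.
  \item $\Cs$ is thin-closed.
  \end{enumerate}
  In particular, the height of $\Cs$ is $0$, $\frac12$ or infinite.
\end{theorem}

A finite basis violates (T1), so Theorem~\ref{thm:pz} is a special case. The criterion applies just as easily to large bases.

\begin{example}
  Let $\Cs$ be the basis over $\{a,b\}$ generated by all star-free languages and all commutative regular languages. The usual witnesses for strictness are star-free, so here they lie at level $0$. The thin languages $(aa)^*$ and $a^*$ belong to $\Cs$. The language $(aa)^*ba^*$ does not, because a language of $\Cs$ distinguishes $a^{n+1}ba^n$ from $a^nba^{n+1}$ for only finitely many $n$. Hence the hierarchy of basis $\Cs$ is strict.
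\end{example}

We obtain strictness from a stronger statement, which transfers all levels at once.

\begin{theorem}\label{thm:embed}
  Let $\Cs$ be a basis over an alphabet $A$ with at least two letters. Assume that $\Cs$ contains $\{\eps\}$ and is not thin-closed. For every alphabet $B$, there is a map $\delta:A^*\to B^*$ such that for all $q$ and all $L_1,L_2\subseteq B^*$,
  \[
    L_1\text{ is $\ST_B[q]$-separable from }L_2
    \quad\Longleftrightarrow\quad
    \delta^{-1}(L_1)\text{ is $\Cs[q]$-separable from }\delta^{-1}(L_2).
  \]
  In particular, $L\in\ST_B[q]$ if and only if $\delta^{-1}(L)\in\Cs[q]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:embed}]
  Proposition~\ref{prop:collapse} gives $(4)\Rightarrow(3)$ and $(4)\Rightarrow(2)$. The languages in (T1) and (T2) are thin members of $\SF(\Cs)$, whence $(3)\Rightarrow(4)$. The implication $(2)\Rightarrow(1)$ is trivial. It remains to show that the hierarchy is strict when $\Cs$ is not thin-closed.

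  Suppose first that $\{\eps\}\in\Cs$, and let $B$ have two letters. For each $q$, Theorem~\ref{thm:pz} provides a language $L\in\ST_B[q+\half]\setminus\ST_B[q]$. Theorem~\ref{thm:embed} then yields $\delta^{-1}(L)\in\Cs[q+\half]\setminus\Cs[q]$.

  Suppose now that $\{\eps\}\notin\Cs$. Let $\Cs'$ consist of the languages $L\cup\{\eps\}$ and $L\setminus\{\eps\}$, for $L\in\Cs$. The left and right quotients of such a language by a letter belong to $\Cs$. It follows that $\Cs'$ is a basis. It also follows that $\{a\}\notin\Cs'$ for $a\in A$, since $a^{-1}\{a\}=\{\eps\}$. As $\{a\}=\{\eps\}a\{\eps\}$, the basis $\Cs'$ violates (T2). By the first case, it has infinite height. Finally, $\Cs\subseteq\Cs'\subseteq\Cs[1]$, so that $\Cs[q]\subseteq\Cs'[q]\subsetneq\SF(\Cs')=\SF(\Cs)$ for all $q$.
\end{proof}

\begin{remark}
  If the hierarchy of basis $\Cs$ is strict, then so is that of basis $\Cs[1]$, and $\{\eps\}\in\Cs[1]$. Hence, the conclusion of Theorem~\ref{thm:embed} holds for every strict hierarchy once $\Cs[q]$ is replaced by $\Cs[q+1]$.
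\end{remark}

We turn to Theorem~\ref{thm:embed}. The plan is to represent letters by factors that $\Pol(\Cs)$ can read but $\Cs$ cannot tell apart.

\medskip\noindent\textbf{Codings.}
A \emph{coding} of an alphabet $\Gamma$ is a family $(T_c)_{c\in\Gamma}$ of pairwise disjoint subsets of $A^+$ with the following property: in any word, two distinct occurrences of members of $\bigcup_cT_c$ have no position in common. Its \emph{decoder} $\tau:A^*\to\Gamma^*$ lists these occurrences from left to right, and writes $c$ for an occurrence of a member of $T_c$. By disjointness, $\tau(xty)=\tau(x)c\tau(y)$ for all $t\in T_c$ and $x,y\in A^*$. Therefore,
\begin{equation}\label{eq:tau}
  \tau^{-1}(KcL)=\tau^{-1}(K)\;T_c\;\tau^{-1}(L)\qquad\text{for all }K,L\subseteq\Gamma^*\text{ and }c\in\Gamma.
\end{equation}
The coding is \emph{invisible to $\Cs$} if, for every finite basis $\Ds\subseteq\Cs$, there are pairwise $\sim_\Ds$-equivalent words $(t_c)_{c\in\Gamma}$ such that
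\begin{equation}\label{eq:invisible}
  \tau(t_{c_1}\cdots t_{c_n})\in c_1^+\cdots c_n^+\qquad\text{for all }c_1,\dots,c_n\in\Gamma.
\end{equation}

We need three lemmas. The first one is where the hypotheses on $\Cs$ are used.

\begin{lemma}\label{lem:coding}
  Let $\Cs$ be a basis that contains $\{\eps\}$ and is not thin-closed. Every alphabet $\Gamma$ has a coding that is invisible to $\Cs$ and consists of languages of $\Pol(\Cs)$.
\end{lemma}

Repetitions are allowed in~\eqref{eq:invisible} because $\Cs$ may be able to count occurrences modulo an integer. The second lemma removes them without changing the level. A \emph{run} is a maximal factor made of copies of one letter. Let $\Gamma=B\cup\{\diamond\}$ with $\diamond\notin B$. Define $\rho:\Gamma^*\to B^*$ by first shrinking each run to a single letter, and then erasing all letters $\diamond$.

\begin{lemma}\label{lem:runs}
  If $L\in\ST_B[q]$, then $\rho^{-1}(L)\in\ST_\Gamma[q]$.
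\end{lemma}

The third lemma goes back from $A$ to $B$. Given words $e$ and $(t_b)_{b\in B}$ in $A^*$ and an integer $N\geq1$, define $\sigma_N:B^*\to A^*$ by
\[
  \sigma_N(b_1\cdots b_n)=e^Nt_{b_1}e^N\cdots t_{b_n}e^N,\qquad\sigma_N(\eps)=e^N.
\]

\begin{lemma}\label{lem:pull}
  Let $\Ds$ be a finite basis such that $e\sim_\Ds e^2\sim_\Ds t_b$ for all $b\in B$. For every $H\in\Ds[q]$, there is $N\geq1$ such that $\sigma_N^{-1}(H)\in\ST_B[q]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:embed}, assuming Lemmas~\ref{lem:coding}, \ref{lem:runs} and~\ref{lem:pull}]
  Apply Lemma~\ref{lem:coding} to $\Gamma=B\cup\{\diamond\}$. Let $\tau$ be the decoder, and set $\delta=\rho\circ\tau$.

  The map $\tau^{-1}$ commutes with Boolean operations. Moreover, each half level over $\Cs$ contains the languages $T_c$ and is closed under concatenation. By~\eqref{eq:tau} and induction on $q$, it follows that $\tau^{-1}$ sends $\ST_\Gamma[q]$ into $\Cs[q]$. With Lemma~\ref{lem:runs}, we find that $\delta^{-1}$ sends $\ST_B[q]$ into $\Cs[q]$. This proves the implication from left to right.

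  Conversely, let $H\in\Cs[q]$ separate $\delta^{-1}(L_1)$ from $\delta^{-1}(L_2)$. Choose a finite basis $\Ds\subseteq\Cs$ with $H\in\Ds[q]$, and take the words $t_c$ given by invisibility. We replace each $t_c$ by $t_c^p$, where $p$ is a period of $\Ds$. This preserves~\eqref{eq:invisible} and makes their common class idempotent. With $e=t_\diamond$, Lemma~\ref{lem:pull} yields $N$ such that $\sigma_N^{-1}(H)\in\ST_B[q]$. For $w=b_1\cdots b_n\in B^*$, we get from~\eqref{eq:invisible} that
  \[
    \tau(\sigma_N(w))\in{\diamond}^+b_1^+{\diamond}^+\cdots b_n^+{\diamond}^+ .
  \]
  Hence $\delta(\sigma_N(w))=w$, and $\sigma_N^{-1}(H)$ separates $L_1$ from $L_2$.
\end{proof}

We now prove the three lemmas in order.

\begin{proof}[Proof of Lemma~\ref{lem:coding}]
  We first build a coding from any word $z\in A^+$ and any language $H\subseteq\Av(z)$ in $\Pol(\Cs)$. We then choose $z$ and $H$.

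  Let $a,b\in A$ be distinct and let $I=\Gamma\cup\{\star\}$, where $\star$ is a new symbol. Choose distinct words $(y_i)_{i\in I}$ of the same length, each having $z$ as a factor, and let $k$ exceed this length. The \emph{markers} are the words
  \[
    m_i=a^kb\,y_i\,b\qquad(i\in I).
  \]
  Distinct occurrences of markers in a word are disjoint. Otherwise, as all markers have the same length, a nonempty proper suffix of some $m_i$ would be a prefix of some $m_j$. This prefix would end with $b$, hence begin with $a^k$. But $a^k$ occurs in $m_i$ only as a prefix. Since each marker contains $z$, we deduce the following:
  \begin{equation}\label{eq:markers}
    \text{if $x_0,\dots,x_n\in\Av(z)$, the only markers in $x_0m_{i_1}x_1\cdots m_{i_n}x_n$ are the displayed ones.}
  \end{equation}
  For $c\in\Gamma$, let $T_c=m_cHm_\star$. These languages are pairwise disjoint, and they belong to $\Pol(\Cs)$ because $\{\eps\}\in\Cs$. An occurrence of a member of $T_c$ consists of two consecutive markers $m_c$ and $m_\star$, with a word of $H$ between them. As $\star\notin\Gamma$, two distinct such occurrences share no marker, so they are disjoint. Thus $(T_c)_{c\in\Gamma}$ is a coding. To make it invisible, we distinguish two cases.

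  \medskip\noindent\textbf{Case 1: for some $z\in A^+$, no thin language of $\Cs$ includes $\Av(z)$.}
  We use this word $z$ and $H=\{\eps\}$. Let $\Ds\subseteq\Cs$ be a finite basis, with period $p$. The union of the classes $[v]_\Ds$ for $v\in\Av(z)$ belongs to $\Cs$ and includes $\Av(z)$, so it is not thin. This union is finite, so $[v]_\Ds$ is not thin for some $v\in\Av(z)$. Every word is then a factor of a member of $[v]_\Ds$. Hence $[v]_\Ds$ lies in the minimal ideal of $M_\Ds$, and so does $s=[m_\star vm_\star]_\Ds$. Define
  \[
    t_c=\big((m_\star vm_\star)\;m_cm_\star\;(m_\star vm_\star)\big)^p\qquad(c\in\Gamma).
  \]
  Each class $[t_c]_\Ds$ is an idempotent of the group $sM_\Ds s$, so these classes are all equal. By~\eqref{eq:markers}, we have $\tau(t_{c_1}\cdots t_{c_n})=c_1^p\cdots c_n^p$, which gives~\eqref{eq:invisible}.

  \medskip\noindent\textbf{Case 2: every thin language is included in a thin language of $\Cs$.}
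  We first find a thin language $H\in\Pol(\Cs)\setminus\Cs$. If (T2) fails, this is immediate. Otherwise (T1) fails, and $\Av(y)\notin\Cs$ for some $y\in A^+$. Take a thin $K\in\Cs$ that includes $\Av(y)$, and let $H=K\cap A^*yA^*$. This language is thin and belongs to $\Pol(\Cs)$. It is not in $\Cs$, because $K\setminus H=\Av(y)$.

  Using the hypothesis of this case once more, choose $G\in\Cs$ and $z\in A^+$ with $H\subseteq G\subseteq\Av(z)$. We use these $z$ and $H$. Let $\Ds\subseteq\Cs$ be a finite basis, which we may enlarge so that $G\in\Ds$. Since $H\notin\Ds$, there are words $u\in H$ and $v\notin H$ with $u\sim_\Ds v$. From $u\in G$ we get $v\in G$, so both words avoid $z$. Fix an order on $\Gamma$ and define
  \[
    t_c=\prod_{d\in\Gamma}m_d\,w_{c,d}\,m_\star,\qquad\text{where }w_{c,c}=u\text{ and }w_{c,d}=v\text{ for }d\neq c.
  \]
  These words are pairwise $\sim_\Ds$-equivalent. By~\eqref{eq:markers}, we have $\tau(t_{c_1}\cdots t_{c_n})=c_1\cdots c_n$, which gives~\eqref{eq:invisible}.
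\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:runs}]
  We argue by induction on $q$. Level $0$ is trivial, and each other integer level follows from the preceding half level, as $\rho^{-1}$ commutes with Boolean operations.

  Let $q=\frac12$. We have $\rho(w)\in B^*b_1B^*\cdots b_nB^*$ exactly when $w$ has $n$ distinct runs whose letters are $b_1,\dots,b_n$, in this order. Equivalently, $w$ has a scattered subword obtained from $b_1\cdots b_n$ by inserting one letter of $\Gamma\setminus\{b_i\}$ between $b_i$ and $b_{i+1}$ whenever $b_i=b_{i+1}$. This condition defines a language of $\ST_\Gamma[\half]$.

  Let $q\geq\frac32$ be a half level. It suffices to check that the languages $L$ with $\rho^{-1}(L)\in\ST_\Gamma[q]$ are closed under marked concatenation. For $b\in B$, let
  \[
    E_b=\{\eps\}\cup\bigcup_{c\in\Gamma\setminus\{b\}}\Gamma^*c,\qquad E'_b=\{\eps\}\cup\bigcup_{c\in\Gamma\setminus\{b\}}c\,\Gamma^*.
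  \]
  The languages $E_b$, $E'_b$ and $b^+$ belong to $\ST_\Gamma[\frac32]$. Isolating the run that produces the marked letter gives
  \[
    \rho^{-1}(KbL)=\big(\rho^{-1}(K)\cap E_b\big)\;b^+\;\big(\rho^{-1}(L)\cap E'_b\big).
  \]
  We conclude by closure of $\ST_\Gamma[q]$ under intersection and concatenation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pull}]
  Let $H$ be any regular language. Call $N\geq1$ \emph{suitable} for $H$ if the image of $e^N$ in the syntactic monoid of $H$ is idempotent. All suitable integers give the same image, so the language $H^\sigma=\sigma_N^{-1}(H)$ does not depend on the suitable $N$. Finitely many regular languages always have a common suitable integer, which is also suitable for their quotients. In particular, $H\mapsto H^\sigma$ commutes with Boolean operations.

  Next, we compute $(KaL)^\sigma$ for regular $K,L$ and $a\in A$. Let $N$ be suitable for $K$, $L$ and $KaL$. Put $f=e^N$ and $s_b=ft_bf$. In the syntactic monoid of each of these three languages, $\sigma_N(b_1\cdots b_n)$ has the same image as each of the words
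  \[
    fs_{b_1}\cdots s_{b_n}f,\qquad fs_{b_1}\cdots s_{b_n},\qquad s_{b_1}\cdots s_{b_n}f.
  \]
  This includes the case $n=0$. If $fs_{b_1}\cdots s_{b_n}f\in KaL$, the marked letter lies in the first $f$, in the last $f$, or in some $s_{b_i}$. These three possibilities give
  \begin{equation}\label{eq:pull}
    (KaL)^\sigma=\bigcup_{\substack{f=xay\\ x\in K}}(y^{-1}L)^\sigma\ \cup\bigcup_{\substack{f=xay\\ y\in L}}(Kx^{-1})^\sigma\ \cup\bigcup_{\substack{b\in B\\ s_b=xay}}(Kx^{-1})^\sigma\;b\;(y^{-1}L)^\sigma,
  \end{equation}
  where all unions are finite.

  We now show by induction on $q$ that $H\in\Ds[q]$ implies $H^\sigma\in\ST_B[q]$. All words $\sigma_N(w)$ are $\sim_\Ds$-equivalent to $e$. Hence $H^\sigma$ is $\emptyset$ or $B^*$ when $H\in\Ds$. The step to an integer level is immediate. For $q=n+\frac12$, let $\Es$ be the class of regular languages $H$ such that $Q^\sigma\in\ST_B[q]$ for every quotient $Q$ of $H$. It contains $\Ds[n]$ by induction, and it is closed under union and quotients. Let $K,L\in\Es$. A quotient of $KaL$ is a finite union of quotients $K'$ of $K$, quotients $L'$ of $L$, and products $K'aL'$ of such quotients. Applying~\eqref{eq:pull} to these products shows that $KaL\in\Es$. Therefore $\Ds[q]\subseteq\Es$.
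\end{proof}

\section{Consequences and the link with logic}\label{sec:appli}

We first complete the classification with the case of one letter. We then apply Theorem~\ref{thm:main} in three neighboring settings.

\medskip\noindent\textbf{One-letter alphabets.}
Over a single letter, no hierarchy is strict.

\begin{proposition}
  If $|A|=1$, every basis has height at most $1$.
\end{proposition}

\begin{proof}
  Let $L\in\SF(\Cs)$ and take $\Ds$, $\Es$ and $z$ from Lemma~\ref{lem:ideal}. The language $K=z^{-1}Lz^{-1}$ is a union of $\sim_\Ds$-classes, so $K\in\Cs$. If $|w|\geq|z|$, then $zwz\sim_\Es w$, since words commute and $z\sim_\Es zz$. Hence $K$ and $L$ differ by a finite set, and $L\in\Cs[1]$.
\end{proof}

The basis $\{\emptyset,A^*\}$ attains this bound, as $\{\eps\}\notin\ST_A[\half]$.

\medskip\noindent\textbf{Varieties.}
When the alphabet may vary, the behavior of Example~\ref{ex:zero} disappears. The next statement applies in particular to every variety of languages. In that case, it is closely related to the results of Almeida and Klíma~\cite{AK} recalled in the introduction.

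\begin{corollary}
  Let $\Vs$ assign a basis $\Vs(A)$ to each alphabet $A$, and assume that $\Vs$ is closed under inverse images of letter-to-letter morphisms. If $\Vs(B)$ is not closed under marked concatenation, then the hierarchy of basis $\Vs(A)$ is strict for every alphabet $A\supsetneq B$.
\end{corollary}

\begin{proof}
  Suppose that this hierarchy is not strict. Let $\pi:A^*\to B^*$ be a letter-to-letter morphism that fixes $B$. For $K,L\in\Vs(B)$ and $b\in B$, we have
  \[
    KbL=B^*\cap\big(\pi^{-1}(K)\,b\,\pi^{-1}(L)\big).
  \]
  Over $A$, this is a thin language of $\SF(\Vs(A))$. By Theorem~\ref{thm:main}, it belongs to $\Vs(A)$. Taking the inverse image under the inclusion of $B^*$ in $A^*$ gives $KbL\in\Vs(B)$, a contradiction.
\end{proof}

\medskip\noindent\textbf{Lattices.}
One may also start a hierarchy from a class that is not closed under complement.

\begin{corollary}
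  Let $|A|\geq2$. The height of a quotienting lattice of regular languages is either infinite or at most $\frac32$, and the value $\frac32$ is attained.
\end{corollary}

\begin{proof}
  Let $\Cs$ be such a lattice. Then $\Bool(\Cs)$ is a basis and $\Cs\subseteq\Bool(\Cs)\subseteq\Cs[1]$. If $\Cs$ has finite height, so does $\Bool(\Cs)$, and Theorem~\ref{thm:main} gives $\SF(\Cs)=\Pol(\Bool(\Cs))\subseteq\Cs[\frac32]$.

  Now let $\Cs$ consist of $\emptyset$ and the regular languages with a thin complement. This quotienting lattice is closed under marked concatenation: if $A^*zA^*\subseteq K$ and $A^*z'A^*\subseteq L$, then $A^*zaz'A^*\subseteq KaL$. Hence $\Cs[1]$ is the class $\Zs$ of Example~\ref{ex:zero}, and $\Cs$ has height $\frac32$.
\end{proof}

\medskip\noindent\textbf{Quantifier alternation.}
Given a basis $\Cs$, let $\FO(\Cs)$ be first-order logic on words with the label predicates and four predicates for each $L\in\Cs$. They express that $i<j$ and the factor strictly between $i$ and $j$ is in $L$, that the prefix before $i$ is in $L$, that the suffix after $i$ is in $L$, and that the whole word is in $L$. For $n\geq1$, Place and Zeitoun proved that the fragment $\Sigma_n(\Cs)$ defines exactly the languages of $\Cs[n-\half]$~\cite[Theorem~8.2]{PZ}. The fragment $\Pi_n(\Cs)$ defines their complements. Identifying logics with the classes that they define, we may restate Theorem~\ref{thm:main} as follows.

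\begin{corollary}
  Let $\Cs$ be a basis over at least two letters. If $\Cs$ is thin-closed, then $\FO(\Cs)=\Sigma_1(\Cs)=\Pi_1(\Cs)$. Otherwise, $\Sigma_n(\Cs)\neq\Pi_n(\Cs)$ for all $n\geq1$.
\end{corollary}

\section{Two counterexamples beyond bases}\label{sec:sharp}

Levels and height were defined for an arbitrary class. One may thus ask whether the dichotomy holds for every Boolean algebra of languages. It does not, even if we keep one of the two other requirements on a basis.

\begin{theorem}\label{thm:sharp}
  Let $n\in\nat$. Over suitable alphabets, there exist:
  \begin{enumerate}
  \item a Boolean algebra of regular languages of height $n+1$;
  \item a quotienting Boolean algebra whose height is at least $n-1$ and at most $n+2$.
  \end{enumerate}
\end{theorem}

Both constructions rely on a set of words on which the Straubing-Thérien hierarchy stops at level $n+1$. A language is \emph{factorial} if it contains all factors of its members. Two languages \emph{agree on $F$} if they have the same intersection with $F$. We fix $\Gamma=\{0,\dots,n\}$ and write $\ST[q]$ for $\ST_\Gamma[q]$.

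\begin{proposition}\label{prop:F}
  There is a factorial language $F\subseteq\Gamma^*$ such that:
  \begin{enumerate}
  \item every star-free language agrees on $F$ with a language of $\ST[n+1]$;
  \item some star-free language $U$ agrees on $F$ with no language of $\ST[n+\half]$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For $j\leq n$, let $\Gamma_j=\{0,\dots,j\}$. We define $F_j,U_j\subseteq\Gamma_j^*$ and prove the two items for them, with $j$ in place of $n$, by induction on $j$. Let $F_0=0^*$ and $U_0=\{\eps\}$. A star-free language is finite or cofinite within $0^*$, which gives Item~1. The only language of $\ST[\half]$ that contains $\eps$ is $\Gamma^*$, which gives Item~2.

  For the inductive step, write $\#$ for the letter $j+1$. Let $F_{j+1}$ consist of the words $x_0\#x_1\#\cdots\#x_m$, with $m\geq0$ and $x_0,\dots,x_m\in F_j$, such that $x_1,\dots,x_{m-1}$ are all equal with at most one exception. This language is factorial. Let
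  \[
    U_{j+1}=\#\big((\Gamma_j^*\setminus U_j)\#\big)^*=\big(\#\Gamma_{j+1}^*\cap\Gamma_{j+1}^*\#\big)\setminus\Gamma^*\#U_j\#\Gamma^*,
  \]
  which is star-free.

  \medskip\noindent\textbf{Item 1.}
  Let $R$ be star-free, and let $\Ds$ be the basis that it generates. The classes $s\in M_\Ds$ are star-free languages. By Lemma~\ref{lem:aper} for the basis $\{\emptyset,\Gamma^*\}$, there is $N\geq1$ such that $s^N=s^{N+1}$ for all $s\in M_\Ds$. By induction, each class $s$ agrees on $F_j$ with some $R_s\in\ST[j+1]$, and we may assume that $R_s\subseteq\Gamma_j^*$. Put $J=\{\#\}\cup\#\Gamma^*\#$ and consider the following finitely many languages of $\ST[j+\frac32]$:
  \begin{equation}\label{eq:tests}
    R_s,\qquad R_s\#\Gamma^*,\qquad\Gamma^*\#R_s,\qquad\Gamma^*\#R_{t_1}JR_{t_2}\cdots JR_{t_\ell}\#\Gamma^*,
  \end{equation}
  where $s,t_1,\dots,t_\ell\in M_\Ds$ and $1\leq\ell\leq2N+1$.

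  Let $w=x_0\#\cdots\#x_m\in F_{j+1}$ and $s_i=[x_i]_\Ds$. Membership of $w$ in the languages~\eqref{eq:tests} determines whether $m=0$, the classes $s_0$ and $s_m$, and the subsequences of length at most $2N+1$ of $(s_1,\dots,s_{m-1})$. This sequence is constant with at most one exception. If we cut each of its runs down to length at most $N$, we obtain its unique longest subsequence without a run longer than $N$. That subsequence has length at most $2N+1$, so it is determined as well. By the choice of $N$, cutting down runs does not change the product of the elements $s_i[\#]_\Ds$. Hence $[w]_\Ds$ is determined. It follows that $R$ agrees on $F_{j+1}$ with a Boolean combination of the languages~\eqref{eq:tests}, which belongs to $\ST[j+2]$.

  \medskip\noindent\textbf{Item 2.}
  We use a variant of the inductive step of~\cite[Section~5]{PZ}. Let $\Es$ be the quotienting lattice of complements of languages in $\ST[j+\half]$. By~\cite[Proposition~4.4]{PZ}, we have $\ST[j+\frac32]=\Pol(\Es)$. Suppose that $H\in\Pol(\Es)$ agrees with $U_{j+1}$ on $F_{j+1}$. Write $H$ as a finite union of products $L_0a_1L_1\cdots a_rL_r$ with $L_i\in\Es$, and let $N$ exceed all the numbers $r$.

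  Consider the finitely many quotients of all these $L_i$. For a word $x$, let $K_x\in\Es$ be the intersection of those that contain $x$. The union of the $K_x$ for $x\in F_j\setminus U_j$ belongs to $\Es$ and includes $F_j\setminus U_j$. By induction, it meets $F_j\cap U_j$. So there are $x\in F_j\setminus U_j$ and $y\in F_j\cap U_j$ with $y\in K_x$.

  The word $\#(x\#)^N$ belongs to $F_{j+1}\cap U_{j+1}$, hence to one of the above products. One of its $N$ factors $x\#$ contains none of the marked letters $a_1,\dots,a_r$. Since $y\in K_x$, replacing this copy of $x$ by $y$ yields another word of $H$. This word lies in $F_{j+1}\setminus U_{j+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Item 1 in Theorem~\ref{thm:sharp}]
  Let $\Cs$ be the Boolean algebra of star-free languages over $\Gamma$ that include $F$ or are disjoint from $F$. All languages of $\SF(\Cs)$ are star-free. Each star-free $L$ agrees on $F$ with some $L'\in\ST[n+1]$. The symmetric difference of $L$ and $L'$ belongs to $\Cs$, so $L\in\Cs[n+1]$. On the other hand, since $F$ is factorial, agreement on $F$ is preserved by marked concatenation. By induction, each language of $\Cs[q]$ agrees on $F$ with a language of $\ST[q]$. Hence $U\notin\Cs[n+\half]$.
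\end{proof}

\medskip\noindent\textbf{Restoring closure under quotients.}
For Item~2, we stretch the words of $F$ so that bounded contexts become negligible. Let $A=\Gamma\cup\{a,\$\}$, with two new letters. From now on, $k$ ranges over the powers of $3$. A \emph{block of size $k$}, or \emph{$k$-block}, is a word $ca^k\$$ with $c\in\Gamma$. Distinct occurrences of blocks are disjoint. Let $h_k:\Gamma^*\to A^*$ be the morphism $c\mapsto ca^k\$$, and let $\pi:A^*\to\Gamma^*$ erase $a$ and $\$$. Since $\pi^{-1}(KcL)=\pi^{-1}(K)c\pi^{-1}(L)$, the map $\pi^{-1}$ sends $\ST[q]$ into $\ST_A[q]$.

Let $\equiv_k$ be the least congruence on $A^*$ such that $h_k(cxc')\equiv_kh_k(cyc')$ for all $c,c'\in\Gamma$ and $x,y\in\Gamma^+$. Two distinct $\equiv_k$-equivalent words both contain at least three $k$-blocks. They have the same prefix up to the end of the first $k$-block, the same suffix from the start of the last $k$-block, and the same set of block sizes. For $d\in\nat$, define the factorial language
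\[
  Z_{k,d}=\{uyv\mid |u|,|v|\leq d\text{ and $y$ is a factor of a word of }h_k(F)\}.
\]
Let $\Cs$ consist of the languages $L\subseteq A^*$ with the following property: for each $d$ and all large enough $k$, any two $\equiv_k$-equivalent words of $Z_{k,d}$ are both in $L$ or both outside $L$. This is a Boolean algebra. It is quotienting, because adding a letter at either end sends $Z_{k,d}$ into $Z_{k,d+1}$. Both bounds on its height come from one lemma.

\begin{lemma}\label{lem:stretch}
  For each $L\in\Cs[q]$, there is a finite set $\Rs\subseteq\ST[q+2]$ with the following property. For each $d$, all large enough $k$ and all $u,v\in A^*$, some $R\in\Rs$ satisfies
  \[
    uh_k(x)v\in L\Leftrightarrow x\in R\qquad\text{for all $x\in\Gamma^*$ such that }uh_k(x)v\in Z_{k,d}.
  \]
\end{lemma}

\begin{proof}
  We use induction on the construction of $L$. For $L\in\Cs$, take the finite set of languages over $\Gamma$ in which membership of a word of length at least three depends only on its first and last letters. These languages belong to $\ST[2]$, and they are suitable by definition of $\Cs$ and $\equiv_k$. For a Boolean operation, apply the same operation to the members of the finite sets.

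  Consider a marked concatenation $K_1tK_2$ at a half level, and let $\Rs_1,\Rs_2$ be suitable for $K_1,K_2$. In a word $uh_k(x)v\in Z_{k,d}$, the marked letter $t$ may lie in $u$, in $v$, or in one of the blocks of $h_k(x)$. Both remaining parts belong to $Z_{k,d}$, so the induction hypothesis applies to them. A fixed position in $u$ gives a condition on $x$ expressed by a member of $\Rs_2\cup\{\emptyset\}$. A fixed position in $v$ gives a member of $\Rs_1\cup\{\emptyset\}$. A fixed factorization $h_k(c)=yty'$ gives the condition that $x=x_1cx_2$ with $uh_k(x_1)y\in K_1$ and $y'h_k(x_2)v\in K_2$. It is expressed by $R_1cR_2$ for some $R_1\in\Rs_1$ and $R_2\in\Rs_2$. So we may take for $\Rs$ all unions of languages $R_1$, $R_2$ and $R_1cR_2$, with $R_i\in\Rs_i$ and $c\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Item 2 in Theorem~\ref{thm:sharp}]
  The star-free language $\pi^{-1}(U)$ belongs to some level $\Cs[q]$. By Lemma~\ref{lem:stretch} with $d=0$ and $u=v=\eps$, the language $U$ agrees on $F$ with a language of $\ST[q+2]$. Hence $q\geq n-1$, which is the lower bound.

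  For the upper bound, let $L\in\SF(\Cs)$ and take $\Rs$ from Lemma~\ref{lem:stretch}. Choose $k_0$ and integers $d(k)<k$ that tend to infinity so slowly that the conclusion of the lemma holds for $k$ and $d(k)$ whenever $k\geq k_0$. For such $k$, let $W_k$ be the set of words in $Z_{k,d(k)}$ with at least three $k$-blocks. Let $W=\bigcup_{k\geq k_0}W_k$.

  \begin{claim}
    A word $w\in W_k$ has no block of size greater than $k$. Moreover, $w=p\,h_k(x)\,s$, where $p$ ends with the first $k$-block, $s$ begins with the last $k$-block, and $x$ is a nonempty word of $F$.
  \end{claim}

  To see this, write $w=uyv$ as in the definition of $Z_{k,d(k)}$. A run of $a$ in $w$ has length at most $k+2d(k)<3k$, which proves the first assertion. A $k$-block is longer than $u$ and $v$. Hence only the first $k$-block can meet $u$, and only the last one can meet $v$. The others lie in $y$, so they are adjacent and spell $h_k(x)$ for some $x\in F$. The first $k$-block ends with a letter $\$$ of $y$, and the last one begins with a letter of $\Gamma$ in $y$. As $y$ is a factor of a product of $k$-blocks, these two blocks are adjacent to $h_k(x)$. This proves the claim.

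  In particular, the sets $W_k$ are pairwise disjoint, and $w\in W$ determines $k$, $p$, $x$ and $s$. Since $d(k)$ tends to infinity, a language belongs to $\Cs$ provided that, for each $k\geq k_0$, it does not distinguish $\equiv_k$-equivalent words of $W_k$. Therefore $\Cs$ contains $L\setminus W$, as well as every subset of $W$ defined by a condition on $(k,p,s)$.

  Next, we express the factorization of the claim as a product of languages in $\Cs$. Let $\chi(w)\in\{0,1\}$ be the parity of the number of distinct block sizes in $w$. Let $P_i$ (resp.\ $S_i$) consist of the words $w$ with $\chi(w)=i$ that end (resp.\ begin) with a block strictly larger than all their other blocks. Let $X=\bigcup_kh_k(\Gamma^+)$. These languages are unions of $\equiv_k$-classes for every $k$, so they belong to $\Cs$.

  Let $w=p\,h_k(x)\,s\in W_k$, $i=\chi(p)$ and $j=\chi(s)$. Then $p\in P_i$ and $s\in S_j$. We check that $w$ has no other factorization $p'ms'$ with $p'\in P_i$, $m\in X$ and $s'\in S_j$. As $k$ is the largest block size in $w$, the word $p'$ is a prefix of $p$ and $s'$ is a suffix of $s$. Hence $m$ contains $h_k(x)$, and is a product of $k$-blocks. So $p'$ is either $p$, or $p$ without its last block. The second option would change the value of $\chi$. Thus $p'=p$, and symmetrically $s'=s$.

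  For each triple $(k,p,s)$, fix a language $R(k,p,s)\in\Rs$ given by Lemma~\ref{lem:stretch} with $d=d(k)$, $u=p$ and $v=s$. For $R\in\Rs$ and $i,j\in\{0,1\}$, let $Y_{R,i,j}\in\Cs$ be the set of words of $W$ with $R(k,p,s)=R$, $\chi(p)=i$ and $\chi(s)=j$. Let $R'\in\ST[n+1]$ agree with $R$ on $F$. A word $p\,h_k(x)\,s$ of $Y_{R,i,j}$ belongs to $L$ if and only if $x\in R'$. By uniqueness of the factorization,
  \[
    L=(L\setminus W)\ \cup\ \bigcup_{R,i,j}\Big(Y_{R,i,j}\cap P_i\,\big(X\cap\pi^{-1}(R')\big)\,S_j\Big).
  \]
  Here $X\cap\pi^{-1}(R')\in\Cs[n+1]$. Moreover, $P_i=(P_i\$^{-1})\$$ and $S_j=\bigcup_{c\in\Gamma}c(c^{-1}S_j)$, so each product belongs to $\Cs[n+\frac32]$. We conclude that $L\in\Cs[n+2]$.
\end{proof}

\section{Conclusion}

We characterized the bases whose concatenation hierarchy is strict. Over two or more letters, the hierarchy stops by level $\frac12$ if the basis is thin-closed. Otherwise, it contains the Straubing-Thérien hierarchy over every alphabet, with levels shifted by at most one. We also showed that this dichotomy depends on both regularity and closure under quotients.

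Our proof uses the fact that a marker cuts a finite word into independent parts. It would be interesting to find the counterpart of thin-closed bases for infinite words or for trees. In Theorem~\ref{thm:sharp}, the alphabets grow with $n$ and the second height is determined only up to a constant. We do not know exactly which heights occur for quotienting Boolean algebras of arbitrary languages over two letters.

\end{document}
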